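\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{theo}{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}

\title{Poisson boundary of a relativistic diffusion \\ in fast expanding space-times: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Angst proved that, in a spatially flat Robertson--Walker space-time with exponential expansion, the limiting position of the relativistic diffusion generates its invariant sigma field. We give a short proof of this theorem. When the process is parametrized by cosmic time, a zero-one law for the momentum follows from the signs of two drifts, and the theorem then follows from Fubini's theorem and the existence of a density.
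\end{abstract}

\section{Introduction}

The relativistic diffusion of Franchi and Le Jan \cite{flj} extends Dudley's process \cite{dudley} to curved space-times. It describes a particle whose velocity is perturbed by a Lorentz-covariant noise, and one would like to read its long-time behavior in the geometry at infinity. In Minkowski space-time, its Poisson boundary was found by Bailleul \cite{bailleul}. In Robertson--Walker (RW) space-times, Angst \cite{angstIHP} showed that its paths converge to the causal boundary of \cite{gkp}. For a flat fiber and an exponential expansion this boundary is a copy of the fiber, and Angst then proved that the limit point is the only invariant information.

\begin{theo}[Theorem 2 of \cite{angst}; Theorems \ref{the.asymp} and \ref{the.poisson} below]\label{the.main}
Let $\mathcal M=(0,+\infty)\times_\alpha\R^3$, where $\alpha$ is of class $C^2$ and $\alpha'/\alpha$ is non-increasing with a positive limit. For every starting point, the spatial component $x_s$ of the relativistic diffusion converges almost surely to some $x_\infty\in\R^3$, and the invariant sigma field of the diffusion is $\sigma(x_\infty)$ up to negligible sets.
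\end{theo}

The proof in \cite{angst} starts from an ergodic theorem for the non-Markovian process $\dot t_s$, obtained by comparison with homogeneous diffusions. It goes on with a shift-coupling of the temporal components, at times which are not stopping times of the pair, and with a mirror coupling based on a skew-product decomposition. It ends with a regularization of invariant variables, which requires harmonic functions to be continuous. Angst and Tardif developed this last step into the d\'evissage method \cite{AT1}, and applied it to many other space-times in \cite{AT2}.

\medskip
The purpose of this note is to prove Theorem \ref{the.main} more simply. We use the cosmic time $t$ as the parameter and the momentum $p=\alpha(t)\dot x$ as the unknown, so that $p$ solves an autonomous\footnote{In the sense that it does not involve the position $x$. It does depend on $t$.} elliptic equation in Euclidean space, with globally Lipschitz coefficients. There are then three steps.
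\begin{enumerate}
\item The tail of $p$ is trivial. Indeed, a coordinate of the velocity, and the difference of the energies of two independent copies, both have a drift pointing towards zero and an infinite bracket, so both hit zero. No ergodic theorem, comparison theorem, skew product or shift-coupling is needed.
\item At each time after the initial one, the pair formed by the position and the momentum has a density. This takes a few lines from a textbook criterion, and it is the only regularity we use.
\item By the first step and Fubini's theorem, an invariant variable is a function of $x_\infty$ for Lebesgue-almost every initial position. By the second step, this holds for every initial position. No regularization is needed.
\end{enumerate}
The argument works in every dimension and does not require $\alpha'/\alpha$ to be monotone or convergent. It uses no result of \cite{angst,angstIHP,AT1,AT2}. In particular, the ergodic properties of $\dot t_s$ and $\dot x_s/|\dot x_s|$, which \cite{angst} recalls from \cite{angstIHP} on the way to Theorem \ref{the.main}, are bypassed and are not reproved here.

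\medskip
Several ideas are borrowed. From \cite{angst} come the bound giving the convergence of $x_s$, the idea of comparing two energies at the same value of $t$, the use of a mirror (see also \cite{LR}), and the translation of a path to a prescribed limit point, which is also the basis of \cite{AT1}. Cosmic time and momentum are the usual variables of kinetic theory, see \cite{calogero}, and Haba \cite{haba} observed that de Sitter expansion acts on the momentum as a friction. The second step is the one-bracket case of Malliavin's approach to H\"ormander's theorem. The third is an instance of the problem of exchanging an intersection and a supremum of sigma fields \cite{vW}.

\medskip
Section \ref{sec.background} fixes the setting, Section \ref{sec.results} contains the precise statements, and Section \ref{sec.proofs} their proofs.

\section{Geometric and probabilistic backgrounds}\label{sec.background}

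Fix $n\geq1$ and $\sigma>0$. The space-time $\mathcal M=(0,+\infty)\times_\alpha\R^n$ carries the metric $-dt^2+\alpha^2(t)|dx|^2$, and $H:=\alpha'/\alpha$ is its Hubble function. We work throughout under the following assumption.

\begin{hyp}\label{hyp}
The function $\alpha$ is positive and of class $C^2$. On each half-line $[t_0,+\infty)$ with $t_0>0$, the function $H$ lies between two positive constants.
\end{hyp}

\begin{rmk}
In the setting of Theorem \ref{the.main} we have $0<\lim_{t\to\infty}H(t)\leq H\leq H(t_0)$ on $[t_0,+\infty)$, so Hypothesis \ref{hyp} holds. It also allows, for instance, $\alpha(t)=\exp(2t+\sin t)$.
\end{rmk}

The relativistic diffusion $(\xi_s,\dot\xi_s)=(t_s,x_s,\dot t_s,\dot x_s)$ takes its values in the bundle $T^1_+\mathcal M$ of future-directed unit vectors, on which $\dot t=(1+\alpha^2(t)|\dot x|^2)^{1/2}$. Dots are derivatives with respect to the proper time $s$, and the equation of motion is
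\[
d\dot x_s=\Big(\frac{n\sigma^2}{2}-2H(t_s)\dot t_s\Big)\dot x_s\,ds+dm_s,\qquad
d\langle m^i,m^j\rangle_s=\sigma^2\Big(\dot x^i_s\dot x^j_s+\frac{\delta_{ij}}{\alpha^2(t_s)}\Big)ds,
\]
with $m$ a continuous local martingale. We use the global coordinates $(t,x,p)\in(0,+\infty)\times\R^n\times\R^n$ on $T^1_+\mathcal M$, where $p:=\alpha(t)\dot x$ is the \emph{momentum}. The \emph{energy} $\dot t$ and the \emph{velocity} are then
\[
\gamma(p):=\sqrt{1+|p|^2},\qquad v(p):=p/\gamma(p).
\]
Since $d(\alpha(t_s)\dot x_s)=H(t_s)\dot t_s\,\alpha(t_s)\dot x_s\,ds+\alpha(t_s)\,d\dot x_s$, the generator reads
\begin{equation}\label{eqn.L}
\mathcal L=\gamma\,\partial_t+\frac{p}{\alpha(t)}\cdot\nabla_x-H(t)\gamma\,p\cdot\nabla_p+\frac{\sigma^2}{2}\Delta,
\qquad
\Delta:=\sum_{i,j}(\delta_{ij}+p_ip_j)\partial_{p_i}\partial_{p_j}+n\,p\cdot\nabla_p .
\end{equation}
The corresponding stochastic equation has locally Lipschitz coefficients, so its solution is unique in law up to explosion.

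Let $\Omega:=C(\R^+,T^1_+\mathcal M)$, with its shifts $(\theta_s)_{s\geq0}$. A Borel function $Z$ on $\Omega$ is \emph{invariant} if $Z\circ\theta_s=Z$ for all $s\geq 0$. The events with an invariant indicator function form the \emph{invariant sigma field}. A bounded Borel function $h$ on $T^1_+\mathcal M$ is \emph{harmonic} if $h(\xi_s,\dot\xi_s)$ is a martingale for every starting point. By It\^o's formula, this includes the bounded $C^2$ solutions of $\mathcal Lh=0$.

\section{Statement of the results}\label{sec.results}

\subsection{Existence and reduction to cosmic time}

Let $B$ be a standard Brownian motion in $\R^n$, and let
\[
\Sigma(p):=\frac{\sigma}{\sqrt{\gamma(p)}}\Big(I+\frac{pp^\top}{1+\gamma(p)}\Big),
\qquad\text{so that}\qquad \Sigma^2=\frac{\sigma^2}{\gamma}\,(I+pp^\top).
\]
Dividing (\ref{eqn.L}) by $\gamma$ leads to the following system, indexed by $t\geq t_0$:
\begin{equation}\label{eqn.sde}
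dp_t=\Big(\frac{n\sigma^2}{2}\,v(p_t)-H(t)\,p_t\Big)dt+\Sigma(p_t)\,dB_t,
\qquad
dX_t=\frac{v(p_t)}{\alpha(t)}\,dt .
\end{equation}

\begin{prop}\label{pro.time}
For every $(t_0,x_0,q_0)\in T^1_+\mathcal M$, the system (\ref{eqn.sde}) has a unique strong solution on $[t_0,+\infty)$ with $(X_{t_0},p_{t_0})=(x_0,q_0)$. Almost surely, $s(t):=\int_{t_0}^t du/\gamma(p_u)$ tends to infinity. Reparametrized by $s$, the curve $(t,X_t,p_t)_{t\geq t_0}$ is the relativistic diffusion started from $(t_0,x_0,q_0)$, which therefore has an infinite lifetime.
\end{prop}

\subsection{Asymptotics of the relativistic diffusion}

\begin{thm}\label{the.asymp}
Almost surely, $t_s\to+\infty$ and $x_s$ converges to a point $x_\infty\in\R^n$ as $s\to+\infty$. For every $T\geq t_0$,
\begin{equation}\label{eqn.limit}
x_\infty=X_T+I_T(p),\qquad\text{where}\quad I_T(p):=\int_T^{\infty}\frac{v(p_t)}{\alpha(t)}\,dt .
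\end{equation}
\end{thm}

We regard $x_\infty$ as an invariant variable on $\Omega$, by setting it to $0$ where the limit does not exist.

\subsection{Poisson boundary of the relativistic diffusion}

\begin{thm}\label{the.poisson}
For every bounded invariant variable $Z$, there is a bounded Borel function $\psi$ on $\R^n$ such that $Z=\psi(x_\infty)$ almost surely, for every starting point. Consequently, the invariant sigma field and $\sigma(x_\infty)$ agree up to negligible sets, and every bounded harmonic function has the form
\[
h(\xi,\dot\xi)=\mathbb E_{(\xi,\dot\xi)}[\psi(x_\infty)],\qquad(\xi,\dot\xi)\in T^1_+\mathcal M,
\]
for some bounded Borel function $\psi$.
\end{thm}

\section{Proofs of the results}\label{sec.proofs}

\subsection{Existence and asymptotic behavior}

The coefficients of the equation for $p$ are smooth in $p$, with first derivatives bounded on $[t_0,+\infty)\times\R^n$. Hence (\ref{eqn.sde}) has a unique global strong solution, and $p$ is a time-inhomogeneous strong Markov process with generator $\frac{\sigma^2}{2\gamma}\Delta-H(t)\,p\cdot\nabla$.

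Set $a:=I+pp^\top$ and $\varphi(\gamma):=\gamma-1/\gamma$, and let $v^e:=e\cdot v$ for a unit vector $e$. We have $\nabla\gamma=v$ and $\nabla v=\gamma^{-1}(I-vv^\top)=\gamma^{-1}a^{-1}$, whence
\[
\begin{array}{lll}
\Delta\gamma=n\gamma, & \quad p\cdot\nabla\gamma=\varphi(\gamma), & \quad \nabla\gamma\cdot a\nabla\gamma=\gamma\,\varphi(\gamma),\\[3pt]
\Delta v^e=-2\gamma^{-2}v^e, & \quad p\cdot\nabla v^e=\gamma^{-2}v^e, & \quad \nabla v^e\cdot a\nabla v^e=\gamma^{-2}\big(1-(v^e)^2\big).
\end{array}
\]
To obtain $\Delta v^e$, apply $\Delta$ to the product $\gamma v^e=e\cdot p$. Write $\gamma_t:=\gamma(p_t)$ and $v^e_t:=v^e(p_t)$. Since $1-(v^e)^2\geq1-|v|^2=\gamma^{-2}$, It\^o's formula gives
\begin{align}
d\gamma_t&=\Big(\frac{n\sigma^2}{2}-H(t)\varphi(\gamma_t)\Big)dt+dM_t,
& d\langle M\rangle_t&=\sigma^2\varphi(\gamma_t)\,dt,\label{eqn.energy}\\
dv^e_t&=-\big(H(t)\gamma_t^{-2}+\sigma^2\gamma_t^{-3}\big)\,v^e_t\,dt+dN_t,
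& d\langle N\rangle_t&\geq\sigma^2\gamma_t^{-5}\,dt,\label{eqn.velocity}
\end{align}
where $M$ and $N$ are continuous local martingales vanishing at $t_0$.

\begin{lem}\label{lem.clock}
Almost surely, $\int_{t_0}^\infty\varphi(\gamma_t)\,dt=\int_{t_0}^\infty\gamma_t^{-5}\,dt=+\infty$. In particular, $\langle M\rangle_\infty=\langle N\rangle_\infty=+\infty$.
\end{lem}

\begin{proof}
Let $A_t:=\int_{t_0}^t\varphi(\gamma_u)\,du$. Then $\langle M\rangle=\sigma^2A$ and
\[
1\leq\gamma_t=\gamma_{t_0}+\frac{n\sigma^2}{2}(t-t_0)-\int_{t_0}^tH(u)\,dA_u+M_t .
\]
On the event $\{A_\infty<+\infty\}$ the last two terms converge, so $\gamma_t\to+\infty$, which forces $A_\infty=+\infty$. This event is therefore negligible, and $M_t=o(A_t)$ by the law of large numbers for local martingales. With $c:=\inf_{[t_0,+\infty)}H>0$, the same display now gives $cA_t\leq O(t)+o(A_t)$, so $A_t=O(t)$. As $\gamma\leq1+\varphi(\gamma)$, the time averages of $\gamma_t$ stay bounded. By Jensen's inequality, those of $\gamma_t^{-5}$ stay away from zero.
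\end{proof}

\begin{proof}[Proof of Proposition \ref{pro.time} and Theorem \ref{the.asymp}]
Since $\gamma^{-1}\geq\gamma^{-5}$, Lemma \ref{lem.clock} shows that $s(t)\to+\infty$. The process $(t,X_t,p_t)$ has generator $\gamma^{-1}\mathcal L$, so after the time change it has generator $\mathcal L$, and it is the relativistic diffusion by uniqueness in law. Finally $t_s\geq t_0+s$ and $x_s=X_{t_s}$. As $|v|\leq1$ and $\alpha(t)\geq\alpha(t_0)e^{c(t-t_0)}$, the integral in (\ref{eqn.limit}) converges absolutely, and Theorem \ref{the.asymp} follows.
\end{proof}

\subsection{Poisson boundary of the relativistic diffusion}

\subsubsection{A zero-one law for the momentum}

Let $W:=C((0,+\infty),\R^n)$. We denote by $\mathbb Q_{T,q}$ the law on $W$ of the process $p$ started from $q$ at time $T$, and taken equal to $q$ before $T$. A \emph{tail function} is a bounded Borel function on $W$ which takes the same value on any two paths that agree from some time on.

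\begin{prop}\label{pro.zeroone}
For every tail function $Y$, there is a constant $\kappa$ such that $Y=\kappa$ holds $\mathbb Q_{T,q}$-almost surely for all $(T,q)$.
\end{prop}

\begin{proof}
We use twice the following observation.
\begin{itemize}
\item[$(*)$] Let $dU_t=b_t\,dt+dK_t$, where $K$ is a continuous local martingale with $\langle K\rangle_\infty=+\infty$, and $b_tU_t\leq0$ for all $t\geq T$. Then $U$ hits zero almost surely.
\end{itemize}
Indeed, if $U$ stays positive then $0<U_t\leq U_T+K_t-K_T$ for all $t\geq T$, whereas $\liminf K_t=-\infty$ almost surely. The negative case is symmetric.

Set $g(T,q):=\int Y\,d\mathbb Q_{T,q}$, and let $p$ start from $q$ at time $T$. As $Y$ is a tail function, the strong Markov property gives, for every almost surely finite stopping time $\tau\geq T$,
\begin{equation}\label{eqn.markov}
\mathbb E[Y(p)\mid\mathcal F_\tau]=g(\tau,p_\tau),\qquad\text{hence}\qquad g(T,q)=\mathbb E[g(\tau,p_\tau)].
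\end{equation}
Here $(\mathcal F_t)$ is any filtration for which the driving process is a Brownian motion.

\smallskip
\emph{The function $g(T,\cdot)$ is radial.} Let $q\neq\tilde q$ have the same norm, and let $S$ be the orthogonal reflection, across a hyperplane $e^\perp$, that exchanges them. The process $Sp_t$ solves the first equation of (\ref{eqn.sde}) with the Brownian motion $SB$, and starts from $\tilde q$. By (\ref{eqn.velocity}), Lemma \ref{lem.clock} and $(*)$, the first zero $\tau$ of $v^e_t$ is finite. Since $Sp_\tau=p_\tau$, (\ref{eqn.markov}) gives $g(T,q)=g(T,\tilde q)$.

\smallskip
\emph{The function $g(T,\cdot)$ is constant.} Let $p$ and $\tilde p$ be driven by independent Brownian motions and start at time $T$ from arbitrary points $q$ and $\tilde q$. By (\ref{eqn.energy}), the difference $U_t=\gamma_t-\tilde\gamma_t$ of their energies has drift $-H(t)(\varphi(\gamma_t)-\varphi(\tilde\gamma_t))$ and bracket $\langle M\rangle+\langle\tilde M\rangle$. As $\varphi$ is increasing, Lemma \ref{lem.clock} and $(*)$ show that the first zero $\tau$ of $U$ is finite. Now $|p_\tau|=|\tilde p_\tau|$, so $g(\tau,p_\tau)=g(\tau,\tilde p_\tau)$ by the previous point, and (\ref{eqn.markov}) gives $g(T,q)=g(T,\tilde q)$.

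\smallskip
Taking $\tau$ deterministic in (\ref{eqn.markov}), we see that $g$ does not depend on $T$ either. If $\kappa$ is its value, then $\mathbb E[Y(p)\mid\mathcal F_t]=\kappa$ for all $t\geq T$, and letting $t\to+\infty$ gives $Y(p)=\kappa$ almost surely.
\end{proof}

\subsubsection{Existence of a density}

We recall two standard facts on the Malliavin derivative $D$ and its domain $\mathbb D^{1,2}$.
\begin{itemize}
\item[(i)] A random vector $G$ with components in $\mathbb D^{1,2}$ has a density as soon as the matrix $\int D_rG\,(D_rG)^\top dr$ is almost surely invertible (\cite{BH}, or \cite[Theorem 2.1.2]{nualart}).
\item[(ii)] Let $dp_t=b(t,p_t)\,dt+\Sigma(p_t)\,dB_t$, with a deterministic initial value and with continuous coefficients that are $C^1$ in $p$ with bounded derivatives. Then $p_t\in\mathbb D^{1,2}$, with norm locally bounded in $t$, and $D_rp_t=J_tJ_r^{-1}\Sigma(p_r)\mathbf 1_{r\leq t}$. Here $J$ is the continuous process of invertible matrices which solves the linearized equation and starts from $I$ (\cite[Theorem 2.2.1 and Section 2.3.1]{nualart}).
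\end{itemize}

\begin{lem}\label{lem.density}
For every starting point and every $T>t_0$, the pair $(X_T,p_T)$ has a density on $\R^{2n}$.
\end{lem}

\begin{proof}
By (ii) and the chain rule, $X_T\in\mathbb D^{1,2}$ and $D_rX_T=\int_r^T\alpha(t)^{-1}\nabla v(p_t)D_rp_t\,dt$. Fix a sample path, and let $(\lambda,\mu)\in\R^{2n}$ lie in the kernel of the matrix in (i) for $G=(X_T,p_T)$. Then $\lambda^\top D_rX_T+\mu^\top D_rp_T=0$ for almost every $r\in[t_0,T]$. Multiplying on the right by $\Sigma(p_r)^{-1}J_r$, we get
\[
\lambda^\top\int_r^T\frac{\nabla v(p_t)\,J_t}{\alpha(t)}\,dt+\mu^\top J_T=0,
\]
and by continuity this holds for every $r\in[t_0,T]$. Taking $r=T$ gives $\mu=0$. Differentiating in $r$ gives $\lambda=0$, because $\nabla v=\gamma^{-1}a^{-1}$ and $J_r$ are invertible. Thus (i) applies.
\end{proof}

\begin{rmk}
If $\alpha$ is smooth, one may instead quote H\"ormander's theorem for Lemma \ref{lem.density}. The proof above has the advantage of covering the $C^2$ case.
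\end{rmk}

\subsubsection{Poisson boundary of the full diffusion}

\begin{proof}[Proof of Theorem \ref{the.poisson}]
Let $Z$ be bounded and invariant. Take $y\in\R^n$ and $w\in W$ with $\int_1^\infty dt/\gamma(w_t)=+\infty$. The trajectory with momentum $w$ and limit point $y$ is
\[
t\longmapsto\big(t,\;y-I_t(w),\;w_t\big).
\]
Restricting it to $t\geq T$ and parametrizing it by $s=\int_T^tdu/\gamma(w_u)$, we obtain an element of $\Omega$. Changing $T$ only shifts this element, so the value of $Z$ on it does not depend on $T$. Call this value $F(w,y)$, and set $F(w,y):=0$ when $\int_1^\infty dt/\gamma(w_t)<+\infty$. Then $F$ is bounded and Borel, and $F(\cdot,y)$ is a tail function for each $y$. By Proposition \ref{pro.time} and (\ref{eqn.limit}), we have $Z=F(p,x_\infty)$ almost surely, for every starting point.

The function $\psi(y):=\int F(w,y)\,\mathbb Q_{1,0}(dw)$ is bounded and Borel. Let $f(w,y)$ be the indicator function of $\{F(w,y)\neq\psi(y)\}$. By Proposition \ref{pro.zeroone},
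\begin{equation}\label{eqn.null}
\int f(w,y)\,\mathbb Q_{T,q}(dw)=0\qquad\text{for all }y,\ T\text{ and }q .
\end{equation}
Now fix a starting point $(t_0,x_0,q_0)$ and a time $T>t_0$. Since $f(w,y)$ and $I_T(w)$ depend on $w$ only through $(w_t)_{t\geq T}$, the Markov property at time $T$ and (\ref{eqn.limit}) give
\[
\mathbb P\big(Z\neq\psi(x_\infty)\big)=\mathbb E[u(X_T,p_T)],
\qquad\text{where}\quad u(x,q):=\int f\big(w,x+I_T(w)\big)\,\mathbb Q_{T,q}(dw).
\]
By Fubini's theorem, the translation invariance of Lebesgue measure and (\ref{eqn.null}), for every $q$,
\[
\int_{\R^n}u(x,q)\,dx=\int_W\int_{\R^n}f(w,y)\,dy\;\mathbb Q_{T,q}(dw)=0 .
\]
So $u$ vanishes Lebesgue-almost everywhere on $\R^{2n}$, and $\mathbb E[u(X_T,p_T)]=0$ by Lemma \ref{lem.density}. This proves that $Z=\psi(x_\infty)$ almost surely.

Since $x_\infty$ is itself invariant, the assertion on sigma fields follows by taking indicator functions for $Z$. Finally, let $h$ be bounded and harmonic. The variable $Z:=\limsup_{s\to\infty}\frac1s\int_0^sh(\xi_r,\dot\xi_r)\,dr$ is bounded and invariant. By Fubini's theorem, it is almost surely unchanged if the martingale $h(\xi_r,\dot\xi_r)$ is replaced by its right-continuous version, so it equals the limit of that version. Hence $h(\xi,\dot\xi)=\mathbb E_{(\xi,\dot\xi)}[Z]=\mathbb E_{(\xi,\dot\xi)}[\psi(x_\infty)]$ for all $(\xi,\dot\xi)$.
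\end{proof}

\begin{thebibliography}{Ang16}

\bibitem[Ang15]{angst}
J.~Angst.
Poisson boundary of a relativistic diffusion in curved space-times: an example.
\emph{ESAIM Probab. Stat.}, 19:502--514, 2015. Numbering as in arXiv:1405.0148.

\bibitem[Ang16]{angstIHP}
J.~Angst.
Asymptotic behavior of a relativistic diffusion in Robertson--Walker space-times.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 52, 2016. arXiv:1405.0142.

\bibitem[AT16]{AT1}
J.~Angst and C.~Tardif.
D\'evissage of a Poisson boundary under equivariance and regularity conditions.
In \emph{S\'eminaire de Probabilit\'es XLVIII}. Springer, 2016. arXiv:1311.4428.

\bibitem[AT20]{AT2}
J.~Angst and C.~Tardif.
On the Poisson boundary of the relativistic Brownian motion.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 56(4):2792--2821, 2020.

\bibitem[Bai08]{bailleul}
I.~Bailleul.
Poisson boundary of a relativistic diffusion.
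\emph{Probab. Theory Related Fields}, 141:283--329, 2008.

\bibitem[BH86]{BH}
N.~Bouleau and F.~Hirsch.
Propri\'et\'es d'absolue continuit\'e dans les espaces de Dirichlet et applications aux \'equations diff\'erentielles stochastiques.
In \emph{S\'eminaire de Probabilit\'es XX}, Lecture Notes in Math. 1204, pages 131--161. Springer, 1986.

\bibitem[Cal11]{calogero}
S.~Calogero.
A kinetic theory of diffusion in general relativity with cosmological scalar field.
arXiv:1107.4973, 2011.

\bibitem[Dud66]{dudley}
R.~M. Dudley.
Lorentz-invariant Markov processes in relativistic phase space.
\emph{Ark. Mat.}, 6:241--268, 1966.

\bibitem[FLJ07]{flj}
J.~Franchi and Y.~Le Jan.
Relativistic diffusions and Schwarzschild geometry.
\emph{Comm. Pure Appl. Math.}, 60:187--251, 2007.

\bibitem[GKP72]{gkp}
R.~Geroch, E.~H. Kronheimer and R.~Penrose.
Ideal points in space-time.
\emph{Proc. Roy. Soc. London Ser. A}, 327:545--567, 1972.

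\bibitem[Hab09]{haba}
Z.~Haba.
Relativistic diffusion with friction on a pseudoriemannian manifold.
arXiv:0909.2880, 2009.

\bibitem[LR86]{LR}
T.~Lindvall and L.~C.~G. Rogers.
Coupling of multidimensional diffusions by reflection.
\emph{Ann. Probab.}, 14:860--872, 1986.

\bibitem[Nua06]{nualart}
D.~Nualart.
\emph{The Malliavin Calculus and Related Topics}. Second edition, Springer, 2006.

\bibitem[vW83]{vW}
H.~von Weizs\"acker.
Exchanging the order of taking suprema and countable intersections of $\sigma$-algebras.
\emph{Ann. Inst. H. Poincar\'e Sect. B}, 19:91--100, 1983.

\end{thebibliography}

\end{document}
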